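\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\les}{\lesssim}
\newcommand{\noi}{\noindent}
\newcommand{\head}[1]{\medskip\noindent$\bullet$ {\bf #1}}

\begin{document}

\title[Hyperbolic Anderson model: a short proof]
{Hyperbolic Anderson model with L\'evy white noise:\\
a short proof of ergodicity and Gaussian fluctuation}
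\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balan and Zheng proved that the one-dimensional hyperbolic Anderson model with
finite-variance L\'evy white noise is spatially ergodic, and that its spatial
integrals obey a quantitative and a functional central limit theorem. We give a
short proof of their entire theorem. The key step is to condition on the noise
in a row of widely spaced backward light cones. The spatial integral is then a
sum of conditionally independent variables, and the Gaussian mixture that
approximates it is itself, exactly, a sum of independent variables. Two
applications of the classical Berry--Esseen inequality give the Kolmogorov and
Wasserstein bounds together. Neither Malliavin calculus nor any normal
approximation theorem for dependent variables is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The wave equation with multiplicative L\'evy noise}

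Let $\nu$ be a measure on $\R_0=\R\setminus\{0\}$, and put
$m_p=\int_{\R_0}|z|^p\nu(dz)$. Our standing assumption is $0<m_2<\infty$.
Let $N$ be a Poisson random measure on $\R_+\times\R\times\R_0$ with intensity
$dt\,dx\,\nu(dz)$, and let $\widehat N$ be its compensated version. The
associated pure-jump L\'evy white noise is
\[
L(D)=\int_{D\times\R_0}z\,\widehat N(dt,dx,dz),
\]
defined for Borel sets $D\subset\R_+\times\R$ of finite area. The
\emph{hyperbolic Anderson model} is the equation
\begin{equation}\label{wave}
\partial_t^2u=\partial_x^2u+u\dot L,\qquad u(0,\cdot)=1,\qquad
\partial_tu(0,\cdot)=0 .
\end{equation}

\head{Mild solution.}
The backward light cone of a point $(t,x)$ is the triangle
\[
\Delta(t,x)=\{(s,y):\ 0\le s<t,\ |y-x|<t-s\}.
\]
Its indicator is twice the wave kernel $G_{t-s}(x-y)$, where
$G_t(x)=\frac12\ind_{\{|x|<t\}}$. A solution of \eqref{wave} is therefore a
predictable field $u$ such that, almost surely for each $(t,x)$,
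\begin{equation}\label{mild}
u(t,x)=1+\frac12\int_{\Delta(t,x)}u\,dL ,
\end{equation}
with an It\^o integral on the right. We start from the well-posedness theorem of
Balan and Ndongo \cite[Theorem 1.1 and its proof]{BN16}. There is a unique
solution whose second moments are bounded on each strip $[0,T]\times\R$, and
$u(t,x)$ is the $L^2(\Omega)$-limit of the Picard iterates
\begin{equation}\label{picard}
u_0=1,\qquad u_{n+1}(t,x)=1+\frac12\int_{\Delta(t,x)}u_n\,dL .
\end{equation}
Furthermore, if $p\ge2$ and $m_p<\infty$, then
\begin{equation}\label{Kp}
\sup_{(t,x)\in[0,T]\times\R}\bE|u(t,x)|^p<\infty\qquad\text{for every }T>0 .
\end{equation}
We are interested in the large-$R$ behavior of
\[
F_R(t)=\int_{-R}^R\big(u(t,x)-1\big)\,dx,\qquad
\sigma_R^2(t)=\textup{Var}\big(F_R(t)\big).
\]

\subsection{Main results}

The following statement contains \cite[Theorem 1.1]{BZ24}.

\begin{theorem}\label{thm:main}
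Assume $0<m_2<\infty$, and let $u$ be the solution of \eqref{wave}.

\smallskip\noi
{\rm (i)} For each $t\ge0$, the process $\{u(t,x)\}_{x\in\R}$ is strictly
stationary and ergodic.

\smallskip\noi
{\rm (ii)} For all $t,s\ge0$,
\[
\lim_{R\to\infty}\frac{\bE[F_R(t)F_R(s)]}{R}=\Sigma_{t,s}
:=2m_2\int_0^{t\wedge s}(t-r)(s-r)\cosh\big(r\sqrt{m_2/2}\,\big)\,dr .
\]
In particular, $\sigma_R^2(t)/R\to\Sigma_{t,t}$.

\smallskip\noi
{\rm (iii)} Suppose that
\begin{equation}\label{cond}
m_{2+2\alpha}<\infty\quad\text{for some }\alpha\in(0,1].
\end{equation}
Let $t>0$, and let $\textup{dist}$ be the Fortet--Mourier, the $1$-Wasserstein,
or the Kolmogorov distance. Then, with a constant independent of $R>0$,
\begin{equation}\label{rate}
\textup{dist}\Big(\frac{F_R(t)}{\sigma_R(t)},\NN(0,1)\Big)
\les 1\wedge R^{-(\alpha\wedge\frac12)}\le R^{-\frac{\alpha}{1+\alpha}} .
\end{equation}

\smallskip\noi
{\rm (iv)} For each $R\ge1$, the process $F_R$ has a modification that is
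locally $\beta$-H\"older continuous for all $\beta\in(0,\frac12)$. Under
\eqref{cond}, $F_R/\sqrt R$ converges in law in $C(\R_+;\R)$, as $R\to\infty$,
to the centered continuous Gaussian process $\cG$ with covariance $\Sigma$.
\end{theorem}

Balan and Zheng \cite{BZ24} obtained the rate $R^{-\alpha/(1+\alpha)}$ and the
functional limit theorem under \eqref{cond} and the further assumption
$m_{1+\alpha}<\infty$. Their work belongs to the line of research on spatial
averages opened by Huang, Nualart, and Viitasaari \cite{HNV20}; see \cite{DNZ20}
for the wave equation with Gaussian noise and \cite{BZ26} for the nonlinear
equation with L\'evy noise. The proof in \cite{BZ24} estimates the first two
Malliavin derivatives of $u$ through chaos expansions and an auxiliary wave
equation. These estimates are then inserted into the seven error terms of a
second-order Poincar\'e inequality \cite{LPS16,Tara}.

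The closest earlier work is that of Li and Milesis \cite{LM26}. They observed
that $u(t,x)$ depends only on the noise in $\Delta(t,x)$, so that $F_R(t)$ is a
sum of $m$-dependent variables. They then applied the Berry--Esseen theorem of
Chen and Shao for such sums \cite[Theorem 2.6]{CS04}; see also \cite{Sh79}. The
Kolmogorov bound in \eqref{rate}, with the improved exponent and without
$m_{1+\alpha}$, is due to them. Their result also covers a drift and Borel
functions of $u$, which we do not consider. It does not address the Wasserstein
distance or the functional limit. In their argument the dependence between the
summands is handled by the theorem of Chen and Shao, which rests on Stein's
method and on concentration inequalities for locally dependent variables.

We use the same locality, but we show that no such theorem is needed. Condition
on the noise in the cones $A_k=\Delta(t,x_k)$, where the points $x_k$ are $6t$
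apart. Two things happen.
\begin{itemize}
\item[(a)] The contributions of the gaps between the cones become independent.
So $F_R(t)$ is close in law to $M+\sqrt V Z$, where $M$ and $V$ are its
conditional mean and variance, and $Z$ is an independent standard normal
variable.
\item[(b)] No point of $[0,t]\times\R$ is influenced by two of the cones. By
It\^o's isometry, $M=\sum_kM_k$ and $V=\sum_kV_k$, where $M_k$ and $V_k\ge0$
depend on the noise in $A_k$ alone. So $M+\sqrt VZ$ has the same law as
$\sum_k(M_k+\sqrt{V_k}Z_k)$, whose terms are independent.
\end{itemize}
The Berry--Esseen inequality for independent summands applies in both steps, and
the fluctuations of $V$ never have to be estimated. The resulting bound,
Proposition \ref{prop:key}, gives all three distances in (iii) as well as the
finite-dimensional limits in (iv).

We close the introduction with two remarks on sources.

\begin{remark}
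Conditioning on separated blocks of independent inputs, and then regrouping the
conditional variance block by block, is an idea that we take from the strong
invariance principle of Berkes, Liu, and Wu \cite[Section 3]{BLW14}. Jirak
\cite{J16} used related conditioning arguments for Berry--Esseen bounds. Our
contribution is to take light cones as the blocks. With this choice, the
regrouping is simply the additivity of an integral, it leaves no boundary terms,
and $V$ has a deterministic lower bound. The covariance and tightness
computations in Section \ref{SEC4} are the usual ones, as in \cite{DNZ20,BZ24}.
\end{remark}

\begin{remark}
Besides \cite{BN16} and basic It\^o integration, we quote three classical tools:
the Rosenthal--Kunita inequality \eqref{kunita}, the Berry--Esseen inequality
for independent summands (Proposition \ref{prop:BE}), and the
Kolmogorov--Chentsov criteria. No result of \cite{BZ24} or \cite{LM26} is used.
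\end{remark}

\head{Organization of this paper.}
Section \ref{SEC2} collects the standard tools. Section \ref{SEC3} contains the
conditioning argument, and Theorem \ref{thm:main} is deduced in
Section \ref{SEC4}.

\section{Preliminaries}\label{SEC2}

\subsection{Notations}
We write $a\les b$ if $a\le Cb$ for a constant $C$. All subsets of
$\R_+\times\R$ are Borel, $|D|$ is the area of $D$, and an integral with no
measure indicated is a Lebesgue integral. The variables $Z$ and $Z_k$,
$k\in\mathbb Z$, are independent standard normal variables, independent of $N$.

Let $\cF(D)$ be the $\sigma$-field generated by the null sets and the
restriction of $N$ to $D\times\R_0$. Pairwise disjoint sets give independent
$\sigma$-fields. Predictability refers to the filtration
$\cF_t=\cF([0,t]\times\R)$.

\subsection{Stochastic integrals}
Let $H$ be predictable, with $\bE\int_DH^2<\infty$. The It\^o integral
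$\int_DH\,dL$ is centered and has variance $m_2\,\bE\int_DH^2$. For $p\ge2$, the
Rosenthal--Kunita inequality (\cite[Theorem 2.3]{BN16},
\cite[Theorem 4.4.23]{App09}) and H\"older's inequality give
\begin{equation}\label{kunita}
\begin{aligned}
\bE\Big|\int_DH\,dL\Big|^p
&\le c_p\,\bE\Big[\Big(m_2\int_DH^2\Big)^{p/2}+m_p\int_D|H|^p\Big]\\
&\le c_p\big(m_2^{p/2}|D|^{p/2-1}+m_p\big)\int_D\bE|H|^p .
\end{aligned}
\end{equation}
We also need two routine consequences of the construction of the integral.

\begin{lemma}\label{lem:int}
Let $D$ be bounded, and let $H$ be as above.

\smallskip\noi
{\rm (i)} If $D\subset D'$ and $H(s,y)$ is $\cF(D')$-measurable for each
$(s,y)\in D$, then $\int_DH\,dL$ is $\cF(D')$-measurable.

\smallskip\noi
{\rm (ii)} If $A\cap D=\emptyset$, then
\[
\bE\Big[\int_DH\,dL\,\Big|\,\cF(A)\Big]=0,\qquad
\bE\Big[\Big(\int_DH\,dL\Big)^2\,\Big|\,\cF(A)\Big]
=m_2\,\bE\Big[\int_DH^2\,\Big|\,\cF(A)\Big].
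\]
\end{lemma}

\begin{proof}
We may assume that $H=0$ off $D$. For $\delta>0$, let
$Q_{ij}=(i\delta,(i+1)\delta]\times(j\delta,(j+1)\delta]$. For $i\ge1$, let
$H_{ij}$ be the average of $H$ over $Q_{i-1,j}$, which is
$\cF_{i\delta}$-measurable. The maps $H\mapsto\sum H_{ij}\ind_{Q_{ij}}$ are
contractions of $L^2(\R_+\times\R)$. They tend strongly to the identity as
$\delta\to0$, as one checks on continuous functions of compact support. By
dominated convergence, $H^\delta=\sum H_{ij}\ind_{Q_{ij}\cap D}$ tends to $H$ in
$L^2(\Omega\times\R_+\times\R)$. So $\int_DH\,dL$ is the $L^2(\Omega)$-limit of
the finite sums
\[
\int_DH^\delta\,dL=\sum_{i,j}H_{ij}\,L(Q_{ij}\cap D).
\]
In case (i), every term is $\cF(D')$-measurable. In case (ii), the variable
$L(Q_{ij}\cap D)$ is centered, has variance $m_2|Q_{ij}\cap D|$, and is
independent of the $\sigma$-field generated by $\cF(A)$, $\cF_{i\delta}$, and the
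other $L(Q_{i'j'}\cap D)$. Expanding the square gives both identities for
$H^\delta$, and they pass to the limit in $L^1(\Omega)$.
\end{proof}

\subsection{The Berry--Esseen inequality}
Let $\cH$ consist of the $1$-Lipschitz functions on $\R$ and the indicators of
the half-lines $(-\infty,a]$. Put
\[
d(X,Y)=\sup_{h\in\cH}\big|\bE h(X)-\bE h(Y)\big| .
\]
This is the larger of the $1$-Wasserstein and Kolmogorov distances. It also
dominates the Fortet--Mourier distance, whose test functions satisfy
$\|h\|_\infty+\textup{Lip}(h)\le1$.

\begin{proposition}\label{prop:BE}
Let $p\in(2,3]$. There is a constant $c_0$ such that, for independent centered
random variables $\xi_1,\dots,\xi_n$ with $\sum_k\bE\xi_k^2=1$,
\[
d\Big(\sum_k\xi_k,\,Z\Big)\le c_0\sum_k\bE|\xi_k|^p .
\]
\end{proposition}

For the Kolmogorov distance, see \cite[Chapter V, Theorem 6]{Pet75}. For the
Wasserstein distance, which is the $L^1$ distance between distribution
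functions, see the independent case of \cite{Er73} and use
$x^2\wedge|x|^3\le|x|^p$.

If instead $\sum_k\bE\xi_k^2=v$, scaling multiplies the two bounds by $v^{-p/2}$
and $v^{(1-p)/2}$, respectively. Since $\cH$ is invariant under translations, we
get
\begin{equation}\label{BE}
d\Big(a+\sum_k\xi_k,\ a+\sqrt v\,Z\Big)\le 6c_0\sum_k\bE|\xi_k|^p
\qquad\text{for all }a\in\R,\ v\ge\tfrac13 .
\end{equation}

\section{Light cones and normal approximation}\label{SEC3}

\subsection{Finite speed of propagation}
The following fact is standard; compare \cite[Section 3.1]{LM26}.

\begin{lemma}\label{lem:cone}
The variable $u(t,x)$ is $\cF(\Delta(t,x))$-measurable.
\end{lemma}

\begin{proof}
If $(s,y)\in\Delta(t,x)$, then $\Delta(s,y)\subset\Delta(t,x)$. By
Lemma \ref{lem:int}\,(i) and induction, the claim holds for every Picard iterate
\eqref{picard}. Hence it holds for their limit.
\end{proof}

\subsection{Conditioning on a row of cones}
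We now come to the main step.

\begin{proposition}\label{prop:key}
Let $T>0$ and $p\in(2,3]$, and assume $m_p<\infty$. Let $f$ be a bounded Borel
function that vanishes outside a bounded subset of $S=[0,T)\times\R$. If
$X=\int_Sfu\,dL$ has variance $\sigma^2>0$, then
\[
d(X/\sigma,Z)\les\sigma^{-p}\int_S|f|^p ,
\]
with a constant depending only on $T$, $p$, and $\nu$.
\end{proposition}

\begin{proof}
Dividing $f$ by $\sigma$, we may assume $\sigma=1$. For $D\subset S$, write
$X(D)=\int_Dfu\,dL$; only the bounded set $D\cap\{f\ne0\}$ matters here. By
Lemmas \ref{lem:int}\,(i) and \ref{lem:cone},
\begin{equation}\label{local}
\text{$X(D)$ is $\cF(D')$-measurable if $D'$ contains $D$ and the cones of all
its points.}
\end{equation}

\head{Step 1: The decomposition.}
For $k\in\mathbb Z$, let $x_k=x_0+6kT$, $A_k=\Delta(T,x_k)$, and
$A=\bigcup_kA_k$. We partition $S\setminus A$ in two ways, by cutting at the
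cones or halfway between them:
\begin{align*}
B_k&=\{(s,y)\in S\setminus A:\ x_k\le y<x_{k+1}\},\\
B_k'&=\{(s,y)\in S\setminus A:\ x_k-3T\le y<x_k+3T\}.
\end{align*}
Let $O=[0,T)\times\bigcup_k[x_k+2T,x_k+4T)$; see Figure \ref{fig}. The three sets
$O$ obtained from $x_0=0,2T,4T$ partition $S$. By It\^o's isometry, one of these
choices gives $\bE[X(O)^2]\ge\frac13$, and we fix it.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\draw (-1.5,0)--(13.5,0);
\draw (-1.5,1)--(13.5,1);
\foreach \x in {0,6,12}
  {\fill[gray!40] (\x-1,0)--(\x,1)--(\x+1,0)--cycle;}
\node at (0,0.3) {\scriptsize $A_{k-1}$};
\node at (6,0.3) {\scriptsize $A_{k}$};
\node at (12,0.3) {\scriptsize $A_{k+1}$};
\foreach \x in {2,8}
  {\draw[dotted] (\x,0) rectangle (\x+2,1);
   \node at (\x+1,0.5) {\scriptsize $O$};}
\draw[|-|] (6,1.3)--node[above]{\scriptsize $B_k$}(12,1.3);
\draw[|-|] (3,-0.3)--node[below]{\scriptsize $B'_k$}(9,-0.3);
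\end{tikzpicture}
\caption{The strip $S$, with time running upward. We condition on the noise in
the shaded cones.}\label{fig}
\end{figure}

From \eqref{local} we obtain four facts.
\begin{itemize}
\item[(a)] $X(A_k)$ is $\cF(A_k)$-measurable.
\item[(b)] $X(B_k)$ is $\cF(A\cup B_k)$-measurable. Indeed, let $(s,y)\in B_k$
and $(r,w)\in\Delta(s,y)$. If $w<x_k$, then $0<x_k-w\le y-w<T-r$, so
$(r,w)\in A_k$. Likewise, $(r,w)\in A_{k+1}$ if $w\ge x_{k+1}$. Otherwise
$(r,w)\in A\cup B_k$.
\item[(c)] $X(B'_k)$ is $\cF\big(S\setminus\bigcup_{j\ne k}A_j\big)$-measurable,
since the cones of the points of $B'_k$ lie in $\{|y-x_k|<4T\}$.
\item[(d)] $X(O)$ is $\cF(S\setminus A)$-measurable, since the points of $O$ are
at horizontal distance at least $2T$ from every $x_k$.
\end{itemize}
Put $\cA=\cF(A)$ and
\[
M_k=X(A_k),\qquad Y_k=X(B_k),\qquad V_k=\bE\big[X(B'_k)^2\,\big|\,\cA\big].
\]
Only finitely many of these variables are nonzero. With $M=\sum_kM_k$ and
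$V=\sum_kV_k$, we have $X=M+\sum_kY_k$. By Lemma \ref{lem:int}\,(ii), the map
\[
D\longmapsto\bE\big[X(D)^2\,\big|\,\cA\big]
=m_2\,\bE\Big[\int_Df^2u^2\,\Big|\,\cA\Big]
\]
is additive and nonnegative on subsets of $S\setminus A$. Using both partitions
and then (d), we find
\begin{equation}\label{V}
\sum_k\bE[Y_k^2\,|\,\cA]=V\ge\bE[X(O)^2\,|\,\cA]=\bE[X(O)^2]\ge\tfrac13 .
\end{equation}
The sets $A_k$, $B_k$, $B'_k$ have area at most $6T^2$. Thus \eqref{kunita},
\eqref{Kp}, and Jensen's inequality $\bE V_k^{p/2}\le\bE|X(B'_k)|^p$ give
\begin{equation}\label{mom}
\sum_k\bE\big[|M_k|^p+|Y_k|^p+V_k^{p/2}\big]\les\int_S|f|^p .
\end{equation}

\head{Step 2: Berry--Esseen, conditionally on the cones.}
The $\sigma$-fields $\cA$ and $\cF(B_k)$, $k\in\mathbb Z$, are independent. By
(b), the $Y_k$ are therefore conditionally independent given $\cA$. They are
conditionally centered by Lemma \ref{lem:int}\,(ii), and $M$ is
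$\cA$-measurable by (a). In view of \eqref{V}, we may apply \eqref{BE} to the
regular conditional law of $(Y_k)_k$, with $a=M$ and $v=V$. For each $h\in\cH$,
this gives
\[
\big|\bE\big[h(X)-h(M+\sqrt VZ)\,\big|\,\cA\big]\big|
\le6c_0\sum_k\bE\big[|Y_k|^p\,\big|\,\cA\big]\quad\text{almost surely.}
\]
Taking expectations and using \eqref{mom}, we obtain
\begin{equation}\label{first}
d\big(X,M+\sqrt VZ\big)\les\int_S|f|^p .
\end{equation}

\head{Step 3: Berry--Esseen, for the cones.}
By (c), $X(B'_k)$ and $\cF(A_k)$ are jointly independent of
$\cF(A\setminus A_k)$. Hence $V_k=\bE[X(B'_k)^2\,|\,\cF(A_k)]$. Together with
(a), this shows that the pair $(M_k,V_k)$ is $\cF(A_k)$-measurable. The cones
$A_k$ are disjoint, so the centered variables
\[
\xi_k=M_k+\sqrt{V_k}\,Z_k
\]
are independent. Their variances add up to
$\bE[X(A)^2]+\bE[X(S\setminus A)^2]=1$. Given $\cA$, both $\sum_k\xi_k$ and
$M+\sqrt VZ$ have law $\NN(M,V)$, so these two variables are equal in law. By
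Proposition \ref{prop:BE} and \eqref{mom},
\begin{equation}\label{second}
d\big(M+\sqrt VZ,Z\big)\le c_0\sum_k\bE|\xi_k|^p\les\int_S|f|^p .
\end{equation}
Adding \eqref{first} and \eqref{second} completes the proof.
\end{proof}

\section{Proof of main results}\label{SEC4}

\subsection{Spatial ergodicity}

\begin{proof}[Proof of Theorem \ref{thm:main} {\rm (i)}]
Solving \eqref{mild} on the canonical space of $N$, we can write
$u(t,x)=U_{t,x}(N)$ with $U_{t,x}$ measurable. Let $N^a$ be the image of $N$
under $(s,y,z)\mapsto(s,y-a,z)$. It has the same law and the same filtration as
$N$. The fields $U_{t,x}(N^a)$ and $u(t,x+a)$ both solve the equation driven by
$N^a$, so they agree almost surely at each point. This proves stationarity.

Let $\mu$ be the law of $u(t,\cdot)$, let $\theta_y$ be the shift by $y$, and let
$J$ be a shift-invariant event. Given $\varepsilon>0$, choose an event $J'$ that
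depends on finitely many coordinates and satisfies
$\mu(J\triangle J')<\varepsilon$. For large $y$, Lemma \ref{lem:cone} shows that
$J'$ and $\theta_y^{-1}J'$ are determined by the noise in disjoint sets. Hence
$\mu(J'\cap\theta_y^{-1}J')=\mu(J')^2$. Since
$\mu(J)=\mu(J\cap\theta_y^{-1}J)$, it follows that
$|\mu(J)-\mu(J)^2|\le4\varepsilon$. Therefore $\mu(J)\in\{0,1\}$.
\end{proof}

\subsection{Central limit theorems}

The It\^o integral is a bounded linear map on square-integrable predictable
fields, so it commutes with integration over $x\in[-R,R]$. Thus \eqref{mild}
gives
\begin{equation}\label{rep}
F_R(t)=\int\varphi_{t,R}\,u\,dL,\qquad
\varphi_{t,R}(r,y)=\int_{-R}^RG_{t-r}(x-y)\,dx .
\end{equation}
The kernel $G_t$ is nondecreasing in $t$, and its integral is $t_+$. So, for
$0\le s\le t\le T$,
\begin{gather}
0\le\varphi_{t,R}-\varphi_{s,R}\le(t-s)\,\ind_{[0,T)\times[-R-T,R+T]},
\qquad\varphi_{0,R}=0,\label{phi1}\\
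\varphi_{t,R}(r,y)=(t-r)_+\quad\text{if }|y|\le R-T.\label{phi2}
\end{gather}

\head{Part I: The limiting covariance.}

\begin{proof}[Proof of Theorem \ref{thm:main} {\rm (ii)}]
By stationarity, $g(t)=\bE[u(t,x)^2]$ does not depend on $x$. It\^o's isometry
applied to \eqref{mild} gives
\[
g(t)=1+\frac{m_2}{2}\int_0^t(t-r)g(r)\,dr .
\]
As $g$ is locally bounded, it is smooth, with $g''=\frac{m_2}2g$, $g(0)=1$, and
$g'(0)=0$. Hence $g(r)=\cosh(r\sqrt{m_2/2})$. By \eqref{rep},
\begin{equation}\label{cov}
\bE[F_R(t)F_R(s)]=m_2\int_0^{t\wedge s}g(r)
\int_\R\varphi_{t,R}(r,y)\varphi_{s,R}(r,y)\,dy\,dr .
\end{equation}
By \eqref{phi1} and \eqref{phi2}, the inner integral is $2R(t-r)(s-r)+O(1)$ as
$R\to\infty$, uniformly in $r$. So \eqref{cov} equals $R\,\Sigma_{t,s}+O(1)$.
\end{proof}

\head{Part II: The rate of convergence.}
From now on, let $p=(2+2\alpha)\wedge3$. Under \eqref{cond} we have
$m_p\le m_2+m_{2+2\alpha}<\infty$.

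\begin{proof}[Proof of Theorem \ref{thm:main} {\rm (iii)}]
By \eqref{cov}, $\sigma_R(t)>0$ for every $R>0$. Since $\Sigma_{t,t}>0$, part
(ii) gives $R_0\ge1$ such that $\sigma_R^2(t)\ge\frac12\Sigma_{t,t}R$ for
$R\ge R_0$. For such $R$, \eqref{phi1} gives $\int\varphi_{t,R}^p\les R$.
Proposition \ref{prop:key}, with $T=t$ and $f=\varphi_{t,R}$, then yields
\[
d\big(F_R(t)/\sigma_R(t),Z\big)\les R^{1-p/2}=R^{-(\alpha\wedge\frac12)} .
\]
For $R<R_0$, it suffices to note that $d\le2$ for variables with second moment
one. The second inequality in \eqref{rate} holds because
$\frac{\alpha}{1+\alpha}\le\alpha\wedge\frac12$.
\end{proof}

\head{Part III: Convergence in path space.}

\begin{proof}[Proof of Theorem \ref{thm:main} {\rm (iv)}]
Fix $T>0$. For $s,t\in[0,T]$ and $R\ge1$, It\^o's isometry, \eqref{rep}, and
\eqref{phi1} give
\[
\bE|F_R(t)-F_R(s)|^2\le2m_2\,g(T)\,T(R+T)\,|t-s|^2\les R\,|t-s|^2 .
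\]
Also $F_R(0)=0$. The Kolmogorov--Chentsov criteria
\cite[Theorems 4.23 and 23.7]{Kall21} now provide the H\"older modification and
the tightness of $\{F_R/\sqrt R\}_{R\ge1}$ in $C(\R_+;\R)$. Only $m_2<\infty$ has
been used so far.

To identify the limit under \eqref{cond}, fix $t_1,\dots,t_n\in[0,T]$ and
$b_1,\dots,b_n\in\R$. Then
\[
X_R:=\sum_jb_jF_R(t_j)=\int f_R\,u\,dL,\qquad f_R=\sum_jb_j\varphi_{t_j,R}.
\]
By \eqref{phi1}, $\int|f_R|^p\les R$ for $R\ge1$. By part (ii),
$\bE[X_R^2]/R\to\tau^2:=\sum_{j,k}b_jb_k\Sigma_{t_j,t_k}$. If $\tau^2=0$, then
$X_R/\sqrt R\to0$ in $L^2(\Omega)$. If $\tau^2>0$, Proposition \ref{prop:key}
gives $d(X_R/\|X_R\|_{L^2},Z)\les R^{1-p/2}\to0$. In both cases,
$X_R/\sqrt R$ converges in law to $\NN(0,\tau^2)$. By the Cram\'er--Wold device,
the finite-dimensional distributions of $F_R/\sqrt R$ converge to those of
$\cG$. Together with tightness, this proves (iv).
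\end{proof}

\end{document}
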